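\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lth}{\overleftarrow{\theta}}
\newcommand{\rth}{\overrightarrow{\theta}}
\newcommand{\lPi}{\overleftarrow{\Pi}}
\newcommand{\rPi}{\overrightarrow{\Pi}}
\newcommand{\dy}{\,d\mathbf{y}}
\newcommand{\dt}{\,d\mathbf{t}}

\begin{document}

\title[IBP formulae and the divergence theorem]{Integration by parts for
killed diffusions: A proof by the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the integration by parts formula of Frikha,
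Kohatsu-Higa and Li for a one-dimensional diffusion killed at a level, and of
their Bismut-Elworthy-Li formula. Once the time grid is fixed, each formula is
the divergence theorem on an orthant for one explicit vector field. The
divergence gives the ordinary weights, and the flux through the faces gives the
boundary weights. We keep the original Markov chains, assumptions and moment
bounds, allow more test functions, and correct some constants in the original
boundary weights.
\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a real Brownian motion and let $X$ solve
\[
X_t=x+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,\qquad x\ge L,
\]
with smooth bounded coefficients and $\sigma$ uniformly positive. Put
$\tau=\inf\{t\ge0:X_t<L\}$ and $P_Tf(x)=\E[f(X_T)\I_{\{\tau>T\}}]$. Our subject
is a pair of integration by parts (IBP) formulae, for
\[
P_T(f')(x)\qquad\text{and}\qquad\partial_xP_Tf(x),
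\]
in which no derivative of $f$ appears. The second one is called a
Bismut-Elworthy-Li (BEL) formula.

Several such formulae are known in continuous time. Malliavin and Thalmaier
\cite[Section 2.6]{MT} use a stochastic integral as weight, Crisan and
Kohatsu-Higa \cite{CK} use the reflected diffusion, and Ishitani \cite{Ish}
treats moving domains. The formulae of Frikha, Kohatsu-Higa and Li \cite{FKL}
are of another kind. They build on the probabilistic parametrix method of Bally
and Kohatsu-Higa \cite{BK} and involve only a Markov chain with Gaussian steps
on a Poisson grid, so that they can be simulated without bias.

The proof in \cite{FKL} transfers the derivative from one interval of the grid
to the next, stops at some interval, performs a local IBP there, and finally
averages over the choice of that interval. This creates a tree of terms. Some
of them contain Dirac masses, which are handled through generalized Wiener
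functionals, reduction lemmas, two boundary merging lemmas and a time merging
lemma. Chen, Frikha and Li \cite{CFL} use the same scheme of transfers and
local IBP formulae for stochastic volatility models; see also \cite{FKL2} for
exit times. We know of no other proof of the formulae of \cite{FKL}.

We replace this scheme by a single identity. For a grid
$0=t_0<\dots<t_{n+1}=T$, the corresponding term of the parametrix series of
$P_Tf$ is the integral of $f(y_{n+1})\,k_1\cdots k_{n+1}$ over an orthant,
where $k_i$ depends on $(y_{i-1},y_i)$ only. With a second family of explicit
kernels $k^e_i$, consider the vector field
\[
V_j=t_j\,k_1\cdots k_j\,k^e_{j+1}\cdots k^e_{n+1},\qquad 1\le j\le n+1 .
\]
The first IBP formula is the divergence theorem for $f(y_{n+1})V$. The
divergence of $V$ is computed by the product rule, and the flux by the law of a
Brownian passage time. The BEL formula comes from the analogous field with
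$T-t_j$ in place of $t_j$, which has no flux. There is no induction along the
chain, no recombination of local formulae and no use of distributions.

The chains and the weights, including the cancellation behind Lemma
\ref{lem:adm}, are those of \cite{FKL}. So are the Duhamel expansion of Section
\ref{sec:rep} and the idea of integrating out the time at which the boundary is
visited. All that we need of this material is proved below. Apart from standard
stochastic calculus, the only result quoted is the classical solvability of the
Cauchy-Dirichlet problem, which is also used in \cite{FKL}. Integrating by
parts against explicit finite-dimensional densities is familiar from Bally,
Bavouzet and Messaoud \cite{BBM}, and divergence formulae with boundary terms
on sets of paths from Zambotti \cite{Zam}. Our contribution is the field $V$
and the proof that it yields.

One point about the statement should be made now. The two boundary weights
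printed in the arXiv version of \cite{FKL} contain a sign error and three other
slips in constants, and with those weights the first formula is false. We prove
it with the corrected constants. The Appendix lists the corrections and gives a
counterexample to the printed version. The BEL formula needs no change.

Section \ref{sec:prel} introduces the chains and a moment bound, and Section
\ref{sec:rep} the expansion of $P_T$. Section \ref{sec:ingr} contains the
weights, the divergence and the flux. The two formulae, which are Theorems 5
and 7 of \cite{FKL}, are proved in Sections \ref{sec:ibp} and \ref{sec:bel}.

\subsection*{Notations}
After a translation we take $L=0$. We write $\R_+=[0,\infty)$, $a=\sigma^2$,
\[
g(t,v)=(2\pi t)^{-1/2}e^{-v^2/(2t)},\qquad
\bar\Phi(t,v)=\int_v^\infty g(t,u)\,du .
\]
The horizon $T>0$ is fixed. For $\mathbf t$ in
$A_n=\{0<t_1<\dots<t_n<T\}$ we set $t_0=0$, $t_{n+1}=T$ and
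$\Delta_i=t_i-t_{i-1}$; the set $A_0$ is a point of mass one. The variable
$\mathbf y=(y_1,\dots,y_{n+1})$ always ranges over $\R_+^{n+1}$, and $y_0$ is
the starting point $x$. Test functions are defined on $\R_+$ and extended by
zero. Constants $C$ never depend on $n$ or on the grid.

\section{Preliminaries}\label{sec:prel}

\subsection*{Assumption (H)}
The functions $b$ and $a$ are smooth, they and all their derivatives are
bounded, and $\inf\sigma>0$.

\medskip
This is assumed throughout. It implies that $X_T$ has a density. Since
$\{\tau=T\}\subset\{X_T=0\}$, one may write $\tau\ge T$ or $\tau>T$ in the
definition of $P_T$.

\subsection{The Markov chains}
Let $N$ be a Poisson process of rate $\lambda>0$ and $(\eps_i)$ a sequence of
independent uniform signs, with $W$, $N$ and $(\eps_i)$ independent. On
$\{N_T=n\}$, let $\zeta_1<\dots<\zeta_n$ be the jump times, $\zeta_0=0$,
$\zeta_{n+1}=T$ and $Z_i=W_{\zeta_i}-W_{\zeta_{i-1}}$.

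A step of duration $t$, with sign $\eps$ and Brownian increment $z$, leads from
$x$ to $y$ in one of two ways. We record next to each the density $G$ of $y$
given $(t,x,\eps)$:
\[
\begin{array}{lll}
\text{ordinary step:}& y=\eps x+\sigma(x)z, & G=g(a(x)t,\,y-\eps x),\\[2pt]
\text{boundary step:}& y=\sigma(0)(z-r),\quad r:=x/\sigma(x),\quad
& G=g(a(0)t,\,y+\sigma(0)r).
\end{array}
\]
Our chains start at $X_0$ and make $N_T+1$ steps, the $i$-th one with
$(t,\eps,z)=(\zeta_i-\zeta_{i-1},\eps_i,Z_i)$. The chain $\bar X$ makes only
ordinary steps. The chain $\bar X^j$ makes a boundary step at index $j$ and
ordinary steps otherwise. All steps but the last are called \emph{inner}.

\subsection{Weights and their kernels}
A \emph{weight} is a function $H(t,x,y,\eps)$, smooth in $(x,y)$, attached to
one of the two types of step. Through the equation of that step, we regard $z$
and $\xi=z/\sqrt t$ as functions of $(t,x,y,\eps)$. Thus
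$\partial_\xi=\varsigma\sqrt t\,\partial_y$, where $\varsigma=\sigma(x)$ for an
ordinary step and $\varsigma=\sigma(0)$ for a boundary step. Define
\begin{equation}\label{eq:I}
\cI H:=-\frac{\partial_y(HG)}{G}=\frac{\xi H-\partial_\xi H}{\varsigma\sqrt t},
\qquad [H](t,x,y):=\sum_{\eps=\pm1}HG .
\end{equation}
We call $[H]$ the \emph{kernel} of $H$. For an ordinary step, put
$J=\eps+\sigma'(x)z$ and let $\nabla=\partial_x+J\partial_y$ be the derivative
in $x$ at fixed $z$. Then
\begin{equation}\label{eq:der}
\partial_y[H]=-[\cI H],\qquad \partial_x[H]=[\nabla H+\cI(JH)].
\end{equation}
The first identity is the definition of $\cI$. The second follows from
$\partial_xG=-\partial_y(JG)$, which holds because $\bar\Phi(t,z)$ has
derivative $JG$ in $x$ and $-G$ in $y$.

\begin{definition}
A weight belongs to $\M_k$ if for every $\ell\ge0$ there is $C$ such that
\[
|\partial_\xi^\ell H|\le Ct^{k/2}(1+|\xi|)^C
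\qquad\text{for } x,y\ge0,\ 0<t\le T,\ \eps=\pm1 .
\]
The weights used in the formulae have one version for inner steps and one for
the last step. Such a weight is \emph{admissible} if its inner version is in
$\M_{-1}$ and its last version is in $\M_0$.
\end{definition}

Clearly $\M_k\subset\M_{k-1}$, $\M_k\M_l\subset\M_{k+l}$ and
$\cI\M_k\subset\M_{k-1}$. Also $z\in\M_1$, and bounded smooth functions of
$(x,y)$ with bounded derivatives are in $\M_0$. Both types of step satisfy
$1+|y|\le C(1+x)(1+|\xi|)$, and $\xi$ is standard normal under $G\,dy$. Hence,
for $H\in\M_k$, $m\ge0$ and $p\ge1$,
\begin{equation}\label{eq:step}
\sum_{\eps=\pm1}\int_0^\infty(1+y)^m|H|^p\,G\,dy\le C(1+x)^m\,t^{kp/2},
\qquad x\ge0 .
\end{equation}

Given weights $H_1,\dots,H_{n+1}$, let $Y$ be the chain whose $i$-th step has
the type of $H_i$. On $\{N_T=n\}$ put
\[
\langle H_1,\dots,H_{n+1}\rangle:=e^{\lambda T}\lambda^{-n}
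\prod_{i=1}^{n+1}2\,\I_{\{Y_i\ge0\}}
H_i(\zeta_i-\zeta_{i-1},Y_{i-1},Y_i,\eps_i).
\]
A subscript $i$ on a kernel means evaluation at $(\Delta_i,y_{i-1},y_i)$. In
both notations the inner version is used for $i\le n$ and the last version for
$i=n+1$.

\begin{lem}\label{lem:prod}
Let $f$ be Borel with polynomial growth, let the $H_i$ be taken from a fixed
finite family of admissible weights, and let
$F=f(Y_{n+1})\langle H_1,\dots,H_{n+1}\rangle$. Then, locally uniformly in
$x\ge0$,
\begin{equation}\label{eq:dom}
\int\Big|f(y_{n+1})\prod_{i=1}^{n+1}[H_i]_i\Big|\dy
\le C^{n+1}\prod_{i=1}^n\Delta_i^{-1/2},
\end{equation}
and for every bounded Borel function $w$ on $A_n$,
\begin{equation}\label{eq:exp}
\E\big[w(\zeta_1,\dots,\zeta_n)F\,\I_{\{N_T=n\}}\big]
=\int_{A_n}w(\mathbf t)\int f(y_{n+1})\prod_{i=1}^{n+1}[H_i]_i\dy\dt .
\end{equation}
If a random variable is, on each $\{N_T=n\}$, a sum of at most $C(n+1)$ such
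terms $wF$ with $|w|\le C$, then it is in $\mathbb L^p$ for all $p\in[0,2)$.
\end{lem}

\begin{proof}
For \eqref{eq:dom}, apply \eqref{eq:step} to $y_{n+1},\dots,y_1$ in turn. On
$\{N_T=n\}$ the jump times have density $\lambda^ne^{-\lambda T}$ on $A_n$, and
each sign has probability $1/2$. This gives \eqref{eq:exp}. In the same way,
for $1\le p<2$,
\begin{equation}\label{eq:ML}
\E\big[|F|^p\I_{\{N_T=n\}}\big]
\le C^{n+1}\int_{A_n}\prod_{i=1}^n\Delta_i^{-p/2}\dt
=C^{n+1}\frac{\big(\Gamma(1-\frac p2)\,T^{1-p/2}\big)^n}
{\Gamma(1+n(1-\frac p2))},
\end{equation}
which remains summable after multiplication by $(n+1)^p$.
\end{proof}

\section{Representation of the killed semigroup}\label{sec:rep}

For an ordinary step put $c=\frac12(a(y)-a(x))$ and $\Theta(d)=\cI^2c+\cI d$.
Inside a weight, $b$ stands for $b(y)$. The basic weight is
\[
\bar\theta:=\eps\,\Theta(b)\quad\text{(inner)},\qquad
\bar\theta:=\eps\quad\text{(last)}.
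\]
For $x,y\ge0$ we have
\begin{equation}\label{eq:refl}
|y-x|\le|y-\eps x|=\sigma(x)|z| .
\end{equation}
Hence $c\in\M_1$, and $\Theta(d)\in\M_{-1}$ whenever $d\in\M_0$. In particular
$\bar\theta$ is admissible. Its last and inner kernels are, respectively,
\[
q(t,x,y)=g(a(x)t,y-x)-g(a(x)t,y+x),\qquad
K=\partial_y^2(cq)-\partial_y(bq).
\]
The function $q$ is odd in $y$, and
\begin{equation}\label{eq:zero}
q(t,x,0)=0,\qquad q(t,0,y)=K(t,0,y)=0 .
\end{equation}

\begin{theorem}\label{th:rep}
For every Borel function $f$ with polynomial growth and every $x\ge0$,
\begin{equation}\label{eq:rep}
P_Tf(x)=\sum_{n\ge0}\int_{A_n}\int f(y_{n+1})
\prod_{i=1}^{n+1}[\bar\theta]_i\dy\dt .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:dom} and \eqref{eq:ML}, both sides integrate $f$ against finite
signed measures on $(0,\infty)$ with moments of all orders. So we may take
$f\in\mathscr C_c^\infty(0,\infty)$. By \cite[Chapter IV, Theorem 5.2]{LSU}
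there is a function $u$ on $[0,T]\times\R_+$, bounded and continuous together
with $\partial_tu$, $\partial_yu$ and $\partial_y^2u$, such that
\[
\partial_tu=\tfrac12a\,\partial_y^2u+b\,\partial_yu,\qquad
u(t,0)=0,\qquad u(0,\cdot)=f .
\]
It\^o's formula gives $u(T,x)=P_Tf(x)$.

Let $\psi(s)=\int_0^\infty q(s,x,y)u(t-s,y)\,dy$, so that $\psi(0+)=u(t,x)$.
Using $\partial_sq=\frac12a(x)\partial_y^2q$ and integrating by parts in $y$,
we get $\psi'(s)=-\int_0^\infty K(s,x,y)u(t-s,y)\,dy$. There are no boundary
terms, since both $q$ and $u$ vanish at $y=0$. Therefore
\[
u(t,x)=\int_0^\infty q(t,x,y)f(y)\,dy
+\int_0^t\!\!\int_0^\infty K(s,x,y)u(t-s,y)\,dy\,ds .
\]
Iterating gives the first $n$ terms of \eqref{eq:rep} and a remainder. By
\eqref{eq:step} the remainder is at most
$\|u\|_\infty C^n\int_{A_n}\prod_{i\le n}\Delta_i^{-1/2}\dt$, which tends to
zero.
\end{proof}

\section{Ingredients for the two formulae}\label{sec:ingr}

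\subsection{The exchange and correction weights}
These weights are attached to ordinary steps. The exchange weights are
\[
\begin{array}{lll}
\lth^e:=\Theta(b-\eps\nabla c),\qquad&
\rth^e:=\Theta(b+\eps\nabla c)\qquad&\text{(inner)},\\[2pt]
\lth^e:=1,&\rth^e:=\eps J&\text{(last)}.
\end{array}
\]
The correction weights are given, for inner and last steps alike, by
\[
\lth^c:=\cI(\bar\theta-J\lth^e)-\nabla\lth^e,\qquad
\rth^c:=\cI(J\bar\theta-\rth^e)+\nabla\bar\theta .
\]
By \eqref{eq:der}, their kernels are
\begin{equation}\label{eq:corr}
[\lth^c]=-\partial_y[\bar\theta]-\partial_x[\lth^e],\qquad
[\rth^c]=\partial_y[\rth^e]+\partial_x[\bar\theta].
\end{equation}

\begin{lem}\label{lem:adm}
The weights $\lth^e$, $\rth^e$, $t\,\cI\bar\theta$, $t\,\cI\rth^e$, $\lth^c$
and $\rth^c$ are admissible.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:nc}
\eps\nabla c=\tfrac12a'(y)+\tfrac{\eps}{2}\big(\sigma'(x)a'(y)z-a'(x)\big).
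\end{equation}
So $d$ and $\nabla d$ are in $\M_0$ for $d\in\{b,\,b\pm\eps\nabla c\}$. This
settles the first four weights.

Write $\equiv$ for equality modulo $\M_{-1}$. By \eqref{eq:I},
$\nabla\cI=\cI\nabla-(\sigma'/\sigma)(x)\,\cI$. For the three choices of $d$ we
thus have $\nabla\Theta(d)\equiv\cI^2\nabla c$, and also
$\cI(z\Theta(d))\equiv0$. On an inner step
$\bar\theta-\eps\lth^e=\cI\nabla c$ and
$\eps\bar\theta-\rth^e=-\eps\cI\nabla c$, whence
\[
\lth^c\equiv\cI^2\nabla c-\cI^2\nabla c=0,\qquad
\rth^c\equiv-\eps\cI^2\nabla c+\eps\cI^2\nabla c=0 .
\]
On the last step $\lth^c=-\sigma'(x)\,\cI z\in\M_0$ and $\rth^c=0$.
\end{proof}

\subsection{The divergence lemma}

\begin{lem}\label{lem:div}
Fix $\mathbf t\in A_n$, real numbers $w_0,\dots,w_{n+1}$ and
$H,\tilde H\in\{\bar\theta,\lth^e,\rth^e\}$. Put
\[
V_j:=w_j\prod_{i\le j}[H]_i\prod_{i>j}[\tilde H]_i,\qquad 0\le j\le n+1,
\]
where $i$ ranges over $1,\dots,n+1$. Then
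\begin{equation}\label{eq:div}
\sum_{j=0}^{n+1}\partial_{y_j}V_j
=\sum_{j=1}^{n+1}\ \prod_{i<j}[H]_i\
\big(w_j\,\partial_y[H]+w_{j-1}\,\partial_x[\tilde H]\big)_j\
\prod_{i>j}[\tilde H]_i .
\end{equation}
The $V_j$ and their first derivatives have Gaussian decay in $\mathbf y$,
locally uniformly in $y_0\ge0$.
\end{lem}

\begin{proof}
In $V_j$, the variable $y_j$ occurs only as the end point of $[H]_j$ (if
$j\ge1$) and as the starting point of $[\tilde H]_{j+1}$ (if $j\le n$). Apply
the product rule and group the terms by the index of the differentiated factor.
This is \eqref{eq:div}. For fixed $t$, the three weights are polynomials in $z$
whose coefficients are bounded with bounded derivatives. By \eqref{eq:refl},
their kernels and the first derivatives of these are bounded on $\R_+^2$ by
$C_te^{-(y-x)^2/C_t}$, which gives the decay.
\end{proof}

\subsection{The flux lemma}
For a boundary step put
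\[
\bar c=\tfrac12(a(y)-a(0)),\quad \bar d=b(y)-\tfrac12a'(y),\quad
\gamma=\frac{2(b(0)-a'(0))}{a(x)},\quad M=r\,\frac{\bar\Phi(t,z)}{g(t,z)} .
\]
Let $\bar\Theta(H)=\cI^2(\bar cH)+\cI(\bar dH)$ on an inner step and
$\bar\Theta(H)=H$ on the last step. The boundary weights are
\begin{equation}\label{eq:bw}
\lth^{\partial*e}:=\gamma\,\bar\Theta(1),\qquad
\lth^{\partial\circledast e}:=\gamma\,\bar\Theta(M).
\end{equation}

\begin{lem}\label{lem:flux}
The weights \eqref{eq:bw} are admissible, and
$\sup_{x\ge0}\int_0^T|K(s,x,0)|\,ds<\infty$. Let $y>0$, and suppose that either
$x>0$ and $w\in\R$, or $x=w=0$. Then, for the inner and for the last versions,
\begin{equation}\label{eq:flux}
-\int_0^t(w+s)\,K(s,x,0)\,[\lth^e](t-s,0,y)\,ds
=\big[w\,\lth^{\partial*e}+\lth^{\partial\circledast e}\big](t,x,y).
\end{equation}
\end{lem}

\begin{proof}
For $x,y\ge0$ the increment $z=r+y/\sigma(0)$ is a sum of two nonnegative
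terms. Hence $r$ and $\bar c$ are in $\M_1$, and $\xi\ge0$. Then
$M=r\sqrt t\int_0^\infty e^{-\xi v-v^2/2}\,dv$ is in $\M_2$, and admissibility
follows.

For $r>0$, let $h(s,r)=\frac rs\,g(s,r)=-\partial_rg(s,r)$ be the density of
the passage time of $W$ at level $r$. Since $q$ is odd in $y$,
\[
-K(s,x,0)=(b(0)-a'(0))\,\partial_yq(s,x,0)=\gamma\,h(s,r),\qquad x>0,
\]
while $K(s,0,0)=0$. This gives the integral bound. If $x=w=0$, both sides of
\eqref{eq:flux} vanish, so let $x>0$.

For $v>0$ we have
\[
\int_0^th(s,r)\,g(t-s,v)\,ds=g(t,r+v),\qquad
\int_0^tg(s,r)\,g(t-s,v)\,ds=\bar\Phi(t,r+v).
\]
The first identity is the strong Markov property at the passage time, and the
second is its integral over the levels above $r$. Take $v=y/\sigma(0)$ and use
$s\,h(s,r)=r\,g(s,r)$. With $G$ the density of the boundary step, we obtain
\begin{equation}\label{eq:conv}
\int_0^t(w+s)\,h(s,r)\,g(a(0)(t-s),y)\,ds=(w+M)\,G .
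\end{equation}
Let $\Lambda\phi=\partial_y^2(\bar c\phi)-\partial_y(\bar d\phi)$ in the inner
case and $\Lambda\phi=\phi$ in the last case. The right side of \eqref{eq:flux}
is $2\gamma\Lambda((w+M)G)$. For an ordinary step started at $0$, neither $z$
nor the density depends on $\eps$. The last term of \eqref{eq:nc} therefore
cancels in the sum over $\eps$, and
$[\lth^e](t-s,0,y)=2\Lambda g(a(0)(t-s),y)$. So \eqref{eq:flux} follows by
applying $2\gamma\Lambda$ to \eqref{eq:conv}. We may differentiate under the
integral because the $y$-derivatives of $g(a(0)(t-s),y)$ are bounded in $s$,
locally uniformly in $y>0$.
\end{proof}

\section{The first IBP formula}\label{sec:ibp}

On $\{N_T=n\}$, for $1\le j\le n+1$, write
\[
\lPi_j(H):=\langle\bar\theta,\dots,\bar\theta,H,\lth^e,\dots,\lth^e\rangle
\]
with $H$ in position $j$. The four families of branch weights of \cite{FKL} are
\[
\lth^{I_j}=\lPi_j(\cI\bar\theta),\qquad
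\lth^{C_j}=\lPi_j(\lth^c),\qquad
\lth^{B_j}=\lPi_j(\lth^{\partial*e}),\qquad
\lth^{\mathcal B_j}=\frac{\lPi_j(\lth^{\partial\circledast e})}
{\zeta_j-\zeta_{j-1}} .
\]
The first two are evaluated along $\bar X$ and the other two along $\bar X^j$.

\begin{theorem}\label{th:ibp}
Assume {\bf(H)}. Let $x\ge0$ and let $f\in\mathscr C^1(\R_+)$ have a derivative
of polynomial growth. Then
\begin{align*}
T\,\E[f'(X_T)\I_{\{\tau\ge T\}}]
=\E\Bigg[\sum_{k=1}^{N_T+1}(\zeta_k-\zeta_{k-1})\Bigg\{
&f(\bar X_{N_T+1})\Big(\lth^{I_k}+\sum_{j=k+1}^{N_T+1}\lth^{C_j}\Big)\\
&+f(\bar X^k_{N_T+1})\,\lth^{\mathcal B_k}
+\sum_{j=k+1}^{N_T+1}f(\bar X^j_{N_T+1})\,\lth^{B_j}\Bigg\}\Bigg],
\end{align*}
and the random variable on the right is in $\mathbb L^p$ for every $p\in[0,2)$.
\end{theorem}

This includes the test functions of \cite{FKL}, which have a bounded derivative
and vanish at the barrier.

\begin{proof}
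{\it Step 1: Integrability.} Since
$\sum_{k<j}(\zeta_k-\zeta_{k-1})=\zeta_{j-1}$, the random variable equals
$R+R^\partial$, where on $\{N_T=n\}$
\begin{align*}
R&=\sum_{j=1}^{n+1}f(\bar X_{n+1})
\big(\lPi_j(t\,\cI\bar\theta)+\zeta_{j-1}\lPi_j(\lth^c)\big),\\
R^\partial&=\sum_{j=1}^{n+1}f(\bar X^j_{n+1})
\big(\lPi_j(\lth^{\partial\circledast e})
+\zeta_{j-1}\lPi_j(\lth^{\partial*e})\big).
\end{align*}
Both are in $\mathbb L^p$ for $p<2$, by Lemmas \ref{lem:prod}, \ref{lem:adm}
and \ref{lem:flux}.

\smallskip
{\it Step 2: The divergence.} Fix $\mathbf t\in A_n$ and take
\[
V_j=t_j\prod_{i\le j}[\bar\theta]_i\prod_{i>j}[\lth^e]_i
\]
in Lemma \ref{lem:div}. Here $V_0=0$, and $V_{n+1}=T\prod_i[\bar\theta]_i$
vanishes on the face $y_{n+1}=0$ by \eqref{eq:zero}. The divergence theorem for
$f(y_{n+1})(V_1,\dots,V_{n+1})$ on $\R_+^{n+1}$ reads
\begin{equation}\label{eq:gauss}
T\int f'(y_{n+1})\prod_{i=1}^{n+1}[\bar\theta]_i\dy
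=-\int f(y_{n+1})\sum_{j=1}^{n+1}\partial_{y_j}V_j\dy
-\sum_{j=1}^n\int_{\{y_j=0\}}f(y_{n+1})\,V_j\prod_{i\ne j}dy_i .
\end{equation}
By \eqref{eq:der} and \eqref{eq:corr}, the middle factor in \eqref{eq:div} is
\[
t_j\,\partial_y[\bar\theta]+t_{j-1}\,\partial_x[\lth^e]
=-\Delta_j[\cI\bar\theta]-t_{j-1}[\lth^c].
\]
So, by \eqref{eq:exp}, the first term on the right of \eqref{eq:gauss} has
integral $\E[R\,\I_{\{N_T=n\}}]$ over $A_n$.

\smallskip
{\it Step 3: The flux.} Let $1\le j\le n$. On the face $y_j=0$,
\[
V_j=\prod_{i<j}[\bar\theta]_i\cdot
(t_{j-1}+\Delta_j)\,K(\Delta_j,y_{j-1},0)\,[\lth^e](\Delta_{j+1},0,y_{j+1})
\cdot\prod_{i>j+1}[\lth^e]_i .
\]
The function $fV_j$ is absolutely integrable over the product of $A_n$ and this
face. Indeed, by \eqref{eq:step}, integration in $y_{n+1},\dots,y_{j+1}$
contributes at most $C^{n+1}\prod_{j<i\le n}\Delta_i^{-1/2}$. Now let each of
$\Delta_1,\dots,\Delta_n$ range over $(0,T)$. The integral in $\Delta_j$ is
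bounded uniformly in $y_{j-1}$ by Lemma \ref{lem:flux}. Integration in
$y_{j-1},\dots,y_1$ then contributes at most
$C^{j}\prod_{i<j}\Delta_i^{-1/2}$, and the remaining time integrals are finite.

We may thus integrate first in $t_j\in(t_{j-1},t_{j+1})$. Apply \eqref{eq:flux}
with $w=t_{j-1}$; for $j=1$ we have $w=0$, so the starting point $x=0$ is
allowed. The middle part of $-V_j$ becomes
\[
\big[t_{j-1}\lth^{\partial*e}+\lth^{\partial\circledast e}\big]
(t_{j+1}-t_{j-1},\,y_{j-1},\,y_{j+1}).
\]
The remaining times range over $A_{n-1}$. After relabelling, we have a product
of $n$ kernels with a boundary step in position $j$. Summing over
$1\le j\le n$ and using \eqref{eq:exp}, we find that the last term of
\eqref{eq:gauss}, with its sign, has integral
$\E[R^\partial\,\I_{\{N_T=n-1\}}]$ over $A_n$. For $n=0$ both are zero.

Finally, integrate \eqref{eq:gauss} over $A_n$ and sum over $n$. Theorem
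\ref{th:rep} applied to $f'$ gives $T\,P_T(f')(x)=\E[R]+\E[R^\partial]$.
\end{proof}

\section{The Bismut-Elworthy-Li formula}\label{sec:bel}

Put $\rPi_j(H):=\langle\rth^e,\dots,\rth^e,H,\bar\theta,\dots,\bar\theta\rangle$,
again with $H$ in position $j$.

\begin{theorem}\label{th:bel}
Assume {\bf(H)} and let $f$ be Borel with polynomial growth. Then
$P_Tf\in\mathscr C^1(\R_+)$ and, for every $x\ge0$,
\[
T\,\partial_xP_Tf(x)=\E\Bigg[f(\bar X_{N_T+1})\sum_{k=1}^{N_T+1}
(\zeta_k-\zeta_{k-1})\Big\{\rPi_k(\cI\rth^e)
+\sum_{j=1}^k\rPi_j(\rth^c)\Big\}\Bigg].
\]
The random variable on the right is in $\mathbb L^p$ for every $p\in[0,2)$.
\end{theorem}

\begin{proof}
On $\{N_T=n\}$ the random variable is
\[
f(\bar X_{n+1})\sum_{j=1}^{n+1}
\big(\rPi_j(t\,\cI\rth^e)+(T-\zeta_{j-1})\rPi_j(\rth^c)\big),
\]
so Lemmas \ref{lem:prod} and \ref{lem:adm} give the moment bound. In Lemma
\ref{lem:div} take
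\[
V_j=(T-t_j)\prod_{i\le j}[\rth^e]_i\prod_{i>j}[\bar\theta]_i .
\]
Now $V_0=T\prod_i[\bar\theta]_i$ and $V_{n+1}=0$. For $1\le j\le n$, the
function $V_j$ vanishes on $y_j=0$ by \eqref{eq:zero}, so
$\int f(y_{n+1})\,\partial_{y_j}V_j\dy=0$. Hence \eqref{eq:div},
\eqref{eq:der} and \eqref{eq:corr} give
\begin{multline*}
T\,\partial_x\int f(y_{n+1})\prod_{i=1}^{n+1}[\bar\theta]_i\dy\\
=\sum_{j=1}^{n+1}\int f(y_{n+1})\prod_{i<j}[\rth^e]_i\,
\big(\Delta_j[\cI\rth^e]_j+(T-t_{j-1})[\rth^c]_j\big)
\prod_{i>j}[\bar\theta]_i\dy .
\end{multline*}
The right side is continuous in $x$. By \eqref{eq:dom} it is bounded, locally
uniformly in $x$, by $C^{n+1}\prod_{i\le n}\Delta_i^{-1/2}$. By \eqref{eq:ML}
we may therefore differentiate \eqref{eq:rep} under the sum and the time
integrals, and the derivative is continuous. We conclude by \eqref{eq:exp}.
\end{proof}

\section{Finite variance by importance sampling}

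The law of the grid was used only in Lemma \ref{lem:prod}, so the importance
sampling of \cite{AK} and \cite[Section 7]{FKL} needs no new argument. For
instance, let $\bar\tau>T$ and let $N$ be a renewal process whose waiting times
have density $(4\bar\tau s)^{-1/2}$ on $(0,\bar\tau)$. On $\{N_T=n\}$ the jump
times have density
\[
\pi_n=\big(1-\sqrt{\Delta_{n+1}/\bar\tau}\,\big)
\prod_{i=1}^n(4\bar\tau\Delta_i)^{-1/2}.
\]
Replace $e^{\lambda T}\lambda^{-n}$ by $1/\pi_n$ in the definition of
$\langle H_1,\dots,H_{n+1}\rangle$. Then \eqref{eq:exp} is unchanged, and the
integrand in \eqref{eq:ML} becomes
$\pi_n^{1-p}\prod_{i\le n}\Delta_i^{-p/2}\le
C^{n+1}\prod_{i\le n}\Delta_i^{-1/2}$ for every $p\ge1$. Theorems \ref{th:ibp}
and \ref{th:bel} thus hold with moments of all orders.

\section{Concluding remarks}

Both formulae are instances of \eqref{eq:div}. The first has boundary terms
because $K(t,x,0)$ is in general nonzero; they disappear when $b(0)=a'(0)$. The
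second has none because $K(t,0,y)=q(t,0,y)=0$. Identity \eqref{eq:div} itself
holds for any exchange kernel. The particular choice made in \cite{FKL} is what
makes the correction weights admissible.

\begin{thebibliography}{99}

\bibitem{AK} P.~Andersson and A.~Kohatsu-Higa.
Unbiased simulation of stochastic differential equations using parametrix
expansions. \emph{Bernoulli}, 23:2028--2057, 2017.

\bibitem{BBM} V.~Bally, M.-P.~Bavouzet and M.~Messaoud.
Integration by parts formula for locally smooth laws and applications to
sensitivity computations. \emph{Ann. Appl. Probab.}, 17:33--66, 2007.

\bibitem{BK} V.~Bally and A.~Kohatsu-Higa.
A probabilistic interpretation of the parametrix method.
\emph{Ann. Appl. Probab.}, 25:3095--3138, 2015.

\bibitem{CFL} J.~Chen, N.~Frikha and H.~Li.
Probabilistic representation of integration by parts formulae for some
stochastic volatility models with unbounded drift. arXiv:2011.10453.

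\bibitem{CK} D.~Crisan and A.~Kohatsu-Higa.
A probabilistic representation of the derivative of a one dimensional killed
diffusion semigroup. arXiv:2312.07084.

\bibitem{FKL} N.~Frikha, A.~Kohatsu-Higa and L.~Li.
Integration by parts formula for killed processes: a point of view from
approximation theory. \emph{Electron. J. Probab.}, 24:1--44, 2019.
Numbering and formulae are quoted from arXiv:1908.04550.

\bibitem{FKL2} N.~Frikha, A.~Kohatsu-Higa and L.~Li.
Integration by parts formula for exit times of one dimensional diffusions.
arXiv:2310.07266.

\bibitem{Ish} K.~Ishitani.
Infinite-dimensional integration by parts for conditioned diffusions and
applications to barrier option Greeks. arXiv:2612.19477.

\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva.
\emph{Linear and Quasi-linear Equations of Parabolic Type}.
American Mathematical Society, 1968.

\bibitem{MT} P.~Malliavin and A.~Thalmaier.
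\emph{Stochastic Calculus of Variations in Mathematical Finance}.
Springer, 2006.

\bibitem{Zam} L.~Zambotti.
Integration by parts formulae on convex sets of paths and applications to SPDEs
with reflection. \emph{Probab. Theory Related Fields}, 123:579--600, 2002.

\end{thebibliography}

\section{Appendix: Comparison with the original weights}

Nothing in this section is used in the proofs. We compare with the arXiv
version of \cite{FKL}; we have not checked the journal version.

In the notation of \cite{FKL}, our $\eps_i$ is $2\rho_i-1$ and $\nabla$ is the
flow derivative $\partial_{\bar X_i}$. The boundary step is the transition of
$\bar X^\partial$, and on that step our $\cI$ is $\bar{\cI}$. The factors
$2\lambda^{-1}$ (inner) and $2e^{\lambda T}$ (last) are included there in each
weight, and here in $\langle\,\cdots\rangle$. With this dictionary, and since
$\cI z=\sigma(x)t\,\cI^21$ on an ordinary step, the chains and the weights
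$\bar\theta$, $\lth^e$, $\lth^c$, $\rth^e$, $\rth^c$ are exactly those of
\cite{FKL}. The weights \eqref{eq:bw} are those of \cite[Lemmas 5 and 6]{FKL}
after the following corrections.
\begin{enumerate}
\item The prefactor $a'(L)-b(L)$ becomes $b(L)-a'(L)$.
\item The prefactor $2a'(L)-b(L)$ of $\lth^{\partial\circledast e}$ on the last
interval also becomes $b(L)-a'(L)$.
\item The coefficient $\bar d_1=b-a'$ becomes $b-\frac12a'$, in accordance with
\eqref{eq:nc}.
\item The ratio $\bar\Phi/g$ is evaluated at $(a(L)t,\sigma(L)Z)$ instead of
$(a(L)t,Z)$.
\end{enumerate}

To see that the printed formula fails, take $L=0$, $\sigma\equiv1$,
$b\equiv\beta$, $x>0$ and $f(y)=y$. The printed boundary weights are then the
negatives of \eqref{eq:bw}. In view of Theorem \ref{th:ibp}, the printed
formula would force $\E[R^\partial]=0$ for every $\beta$. But the chains do not
depend on $\beta$, and on $\{N_T=n\}$ the variable $R^\partial$ is
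$\beta^{n+1}$ times a variable that does not depend on $\beta$. So
$\E[R^\partial]$ is an everywhere convergent power series in $\beta$. Its
linear coefficient comes from $n=0$ and equals
\[
4x\int_0^\infty y\,\bar\Phi(T,x+y)\,dy>0 .
\]
Hence $\E[R^\partial]\ne0$ for all small $\beta\ne0$.

\end{document}
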